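\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\cc}{{\mathrm{c}}}
\newcommand{\qd}{{[1]}}
\newcommand{\dip}{\upsilon}
\newcommand{\De}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the inverse spectral theorem]{An elementary proof of the inverse spectral theorem for the conservative Camassa--Holm flow}
\author{Claude}
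\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Eckhardt's inverse spectral theorem for the conservative Camassa--Holm flow with decaying initial data. Existence and uniqueness are both derived from estimates for multi-peakons, with no use of de Branges' theory.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the {\em Camassa--Holm equation} \cite{CH}
\begin{align}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{align}
may break in finite time. They can be continued without loss of energy if the profile $u$ is supplemented with an energy measure $\mu$; see \cite{BC,HR07}. The resulting conservative flow is linearized by the spectral data of
\begin{align}\label{eqnDE}
 -f''+\frac14 f=z\,\omega f+z^2\dip f,
\end{align}
where $\omega=u-u''$ and $\dip$ is the part of $\mu$ that $u$ does not account for. Eckhardt \cite[Theorem~3.1]{E17} solved the inverse problem for~\eqref{eqnDE} in a class $\De$ of decaying pairs $(u,\mu)$, with no restriction on the sign of $\omega$. This article contains a simpler proof of his theorem, which appears below as Theorem~\ref{thmIP}.

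The proof in \cite{E17} starts from the inverse spectral theorem for generalized indefinite strings \cite{EK16}, which rests on de Branges' theorem for canonical systems \cite{dB}. This gives uniqueness and a candidate that decays at one end of the line. Decay at the other end requires a second application of de Branges' theorem and a comparison of two chains of Hilbert spaces of entire functions. The later extension to step-like data \cite{EK25} also builds on \cite{EK16}. Another route, available when the reciprocals of the eigenvalues are absolutely summable, is the coupling problem of \cite{E19}. There too, as is usual for such problems \cite{Ro}, uniqueness comes from de Branges' ordering theorem. We will use none of these results. Our tools are orthogonal polynomials, weak compactness and textbook function theory.

\begin{definition}
The set $\De$ consists of the pairs $(u,\mu)$, with $u\in H^1(\R)$ real-valued and $\mu$ a finite Borel measure on $\R$, for which the measure $d\dip=d\mu-(u^2+u'^2)dx$ is non-negative and both of the quantities
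\begin{align}
 E_\pm=\int_\R\E^{\pm x}\left(u'(x)\mp u(x)\right)^2dx+\int_\R\E^{\pm x}d\dip(x)
\end{align}
are finite. Such a pair is a multi-peakon if $\omega=u-u''$ and $\dip$ are finite linear combinations of point masses.
\end{definition}

By a solution of~\eqref{eqnDE} we mean, as in \cite{E17}, a function $f\in H^1_\loc(\R)$ with
\begin{align}\label{eqnWeak}
 \int_\R\Bigl(f'h'+\frac14fh\Bigr)dx=z\int_\R\bigl(ufh+u'(fh)'\bigr)dx+z^2\int_\R fh\,d\dip
\end{align}
for all compactly supported $h\in H^1(\R)$. The spectrum $\sigma$ is the set of $z\in\C$ for which a nontrivial solution lies in $H^1(\R)$.

The proof rests on two estimates for multi-peakons, both independent of the number of peaks. The first says that multiplying the spectral measure by $\E^{-\tau|\lambda|}$ changes the logarithm of a certain quotient of solutions by at most $3|z|\tau$. After this damping, all moments of the measure are finite and the quotient is given explicitly by finitely many orthogonal polynomials. Letting $\tau\to0$ yields uniqueness. The second says that the spectrum can be truncated so that $E_+$ and $E_-$ stay bounded simultaneously. Existence then follows by compactness.

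Several ingredients are known. The multi-peakon case is due to Krein and Langer \cite{KL}, Beals, Sattinger and Szmigielski \cite{BSS}, and Eckhardt and Kostenko \cite{EK14}. Recovering the coefficients from a determinate moment problem is treated in \cite{CEK}. Finite approximation is the classical way to prove existence (see \cite{Ro}, and \cite{E14} for positive strings with two singular ends), and interpolation by multi-peakons is in the spirit of \cite{HR06}. Our truncation is a simple case of the approximation of entire functions by polynomial divisors, studied by Bakan \cite{Ba}. Exponential deformations of spectral measures go back to Moser's solution of the Toda lattice \cite{Mo}, and identity~\eqref{eqnDer} is akin to the conservation law for the reciprocal of the diagonal Green's function in \cite{KV}. We are not aware of an earlier appearance of the damping estimate or of its use in a uniqueness proof.

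Section~\ref{secSP} develops the direct theory we need, with routine facts about the differential equation deferred to Appendix~\ref{appSys}. The damping estimate is proved in Section~\ref{secDamp} and the main theorem in Section~\ref{secIP}. Section~\ref{secFlow} briefly recovers the application to weak solutions.

\subsection*{Notation}
A dot denotes the derivative with respect to $z$, and $\delta_\lambda$ is the unit mass at $\lambda$. Measures converge {\em vaguely} if their integrals against all functions in $C_\cc(\R)$ converge. A set is {\em discrete} if it has no finite accumulation point. Quantities that belong to the $j$th member of a sequence carry an additional subscript $j$.

\section{The direct spectral problem}\label{secSP}

We have $(u'\mp u)^2dx+d\dip=d\mu\mp(u^2)'dx$. Integrating this by parts against $\min(\E^{\pm x},n)$ and letting $n\to\infty$ gives $E_\pm=\int\E^{\pm x}(d\mu+u^2dx)$, whether finite or not. Hence $E=E_++E_-$ satisfies
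\begin{align}\label{eqnE}
 \int_\R\E^{|x|}d\mu(x)\le E\le4\int_\R\E^{|x|}d\mu(x).
\end{align}
For pairs in $\De$, we write $(u_j,\mu_j)\rightharpoonup(u,\mu)$ if the numbers $E_j$ are bounded, $u_j\to u$ weakly in $H^1(\R)$ (and thus locally uniformly) and $\mu_j\to\mu$ vaguely.

\begin{lemma}\label{lemComp}
Every sequence in $\De$ for which $E_j$ is bounded has a subsequence that converges in this sense to a pair in $\De$. Every pair in $\De$ is a limit of multi-peakons.
\end{lemma}

\begin{proof}
Since $\|u_j\|_{H^1}^2\le\mu_j(\R)\le E_j$, weak and vague limits exist along a subsequence. The limit pair lies in $\De$ by~\eqref{eqnE} and the weak lower semicontinuity of $\int h\,(u^2+u'^2)dx$ for non-negative $h\in C_\cc(\R)$.

Now let $(u,\mu)\in\De$. The points $k/j$, where $k$ is an integer with $|k|\le j^2$, partition the line into intervals $I$, two of them unbounded. Let $u_j\in H^1(\R)$ agree with $u$ at these points and satisfy $u_j''=u_j$ elsewhere. As $u_j$ minimizes the $H^1(I)$ norm for its boundary values, the number $\mu(I)-\|u_j\|^2_{H^1(I)}$ is non-negative. Place it as a point mass at a finite endpoint of $I$, and let $\dip_j$ be the sum of these masses. This defines a multi-peakon whose measure $\mu_j$ arises from $\mu$ by redistributing each mass $\mu(I)$ over the closure of $I$. In particular, $\mu_j\to\mu$ vaguely. The redistribution increases the integral of $\E^{|x|}$ by a factor of at most $\E$ on a bounded interval. On an unbounded one the factor is at most two, because $u_j^2+u_j'^2$ is a multiple of $\E^{-2|x|}$ there. Thus $E_j$ is bounded. Finally, the $u_j$ are bounded in $H^1(\R)$ and interpolate $u$, so they converge to $u$ pointwise and weakly.
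\end{proof}

\begin{theorem}\label{thmJost}
Let $(u,\mu)\in\De$.
\begin{enumerate}
\item For each $z\in\C$, exactly one solution $\phi_\pm(z,\cdot\,)$ of~\eqref{eqnDE} satisfies $\phi_\pm(z,x)\sim\E^{\mp x/2}$ as $x\to\pm\infty$. The spectrum is the zero set of the Wronskian $W=\phi_+\phi_-'-\phi_+'\phi_-$.
\item The functions $\phi_\pm(\,\cdot\,,x)$ and $W$ are real entire of order at most two, and $W(0)=1$.
\item If $(u_j,\mu_j)\rightharpoonup(u,\mu)$, then $\phi_{j,\pm}(\,\cdot\,,x)\to\phi_\pm(\,\cdot\,,x)$ for every $x\in\R$ and $W_j\to W$, locally uniformly on $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the reflection $x\mapsto-x$, it suffices to construct $\phi_-$. We use the system~\eqref{eqnSys}. The Cauchy--Schwarz inequality and~\eqref{eqnE} give $\int\E^{|x|/4}d|Q|\le C(1+|z|^2)$, where constants $C$ depend only on an upper bound for $E$. The matrix $A$ has the eigenvalues $\pm\frac12$, and $v=(1,\frac12)^\top$ satisfies $Av=\frac12v$. Hence the kernel of the Volterra equation
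\begin{align*}
 G(x)=v+\int_{(-\infty,x)}\E^{(x-y)(A-\frac12)}\,dQ(y)\,G(y)
\end{align*}
is bounded, and the $n$th term of its Neumann series is at most $|v|\,C^n(1+|z|^2)^n/n!$. The sum $G$ is therefore real entire in $z$ and satisfies
\begin{align}\label{eqnG}
 |G(x)-v|\le\E^{C(1+|z|^2)}\min\bigl(1,\E^{x/4}\bigr),\quad x\in\R.
\end{align}
The function $F=\E^{x/2}G$ solves~\eqref{eqnSys}, and we let $\phi_-$ be its first component. Since $\phi_\pm(0,x)=\E^{\mp x/2}$, we obtain (ii).

If a solution $f$ is not a multiple of $\phi_-$, then $(f/\phi_-)'=c/\phi_-^2\sim c\,\E^{-x}$ near $-\infty$ with $c\ne0$, so $f$ is unbounded there. This shows that $\phi_-$ is unique and that $W$ vanishes on $\sigma$. Conversely, if $W(z)=0$, then $\phi_-$ is a multiple of $\phi_+$. In this case $F$ decays exponentially at both ends, and $\phi_-\in H^1(\R)$.

For (iii), fix $z$. By~\eqref{eqnG} and~\eqref{eqnSys}, on each compact interval the functions $F_j$ and their variations are bounded, and their first components are bounded in $H^1$. By Helly's theorem, any subsequence has a further one that converges pointwise, with locally uniform convergence of the first components. We may pass to the limit in~\eqref{eqnSys} in the sense of distributions, because $\mu_j$ multiplies only the first component and $u_j'$ multiplies functions that converge in $L^2_\loc(\R)$. As~\eqref{eqnG} holds uniformly in $j$, the first component of the limit is $\phi_-$, and so the second is $\phi_-^\qd$ almost everywhere. The same applies to $\phi_+$. This proves the claim for fixed $z$, and Vitali's theorem makes the convergence locally uniform.
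\end{proof}

For $\lambda\in\sigma$, the {\em coupling constant} $c_\lambda\neq0$ and the {\em logarithmic coupling constant} $\kappa_\lambda$ are defined by
\begin{align}
 \phi_-(\lambda,\cdot\,)&=c_\lambda\phi_+(\lambda,\cdot\,), & \kappa_\lambda&=\ln|c_\lambda|.
\end{align}
We will see that the zeros of $W$ are real and simple, so that we can form the {\em spectral measure}
\begin{align}\label{eqnRho}
 \rho=\sum_{\lambda\in\sigma}\frac{\E^{-\kappa_\lambda}}{|\lambda\dot W(\lambda)|}\,\delta_\lambda.
\end{align}

Consider first a multi-peakon, with $\omega=\sum\omega_i\delta_{x_i}$, $\dip=\sum\dip_i\delta_{x_i}$ and $(\omega_i,\dip_i)\ne(0,0)$, so that $u=\frac12\sum\omega_i\E^{-|\,\cdot\,-x_i|}$. In the variable $\xi=\E^x$, put
\begin{align*}
 a(\xi)&=\E^{-x}(u(x)+u'(x))=\sum_{x_i>x}\omega_i\E^{-x_i}, & b_i&=\dip_i\E^{-x_i},\\
 K(z,\xi)&=\E^{x/2}\phi_-(z,x), & L&=\partial_\xi K-zaK.
\end{align*}
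Equation~\eqref{eqnDE} says that $K$ is continuous and piecewise linear in $\xi$, and that its slope jumps by $-(z\omega_i+z^2\dip_i)\E^{-x_i}K$ at the node $\E^{x_i}$. Hence $L$ jumps by $-z^2b_iK$ at this node, and $\partial_\xi L=-za\,\partial_\xi K$ between nodes. At $\xi=0$ we have $K=0$ and $L=1$. Beyond the last node we have $L=\partial_\xi K=W$.

We list from left to right the intervals into which the nodes divide $(0,\infty)$, together with those nodes for which $b_i>0$, and number these {\em pieces} $0,\ldots,N$. Each piece is encoded by a real vector $(r_n,q_n)$:
\begin{itemize}
\item for a bounded interval, $r_n^2$ is its length and $q_n/r_n$ is the value of $a$ on it;
\item for a node, $r_n=0$ and $q_n^2=b_i$;
\item for the unbounded interval, $(r_N,q_N)=(1,0)$.
\end{itemize}
The sign of the vector is arbitrary in the first two cases. Note that $E_-=\sum_{n<N}q_n^2$. The first piece is an interval, no two nodes are adjacent in the list, and $a$ jumps between adjacent intervals. In other words,
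\begin{align}\label{eqnAdm}
 r_0\ne0,\qquad q_nr_{n-1}-r_nq_{n-1}\ne0,\quad 1\le n\le N.
\end{align}
Reading the rules backwards, we see that every list with~\eqref{eqnAdm} that ends in $(1,0)$ encodes a multi-peakon.

Let $p_n(z)$ be the value of $r_nL+zq_nK$ on entering the $n$th piece. On an interval this equals $r_n\partial_\xi K$; in particular, $p_N=W$. For both kinds of pieces, crossing the $n$th one ($n<N$) adds $r_np_n$ to $K$ and $-zq_np_n$ to $L$. Consequently,
\begin{align}\label{eqnRec}
 p_n(z)=r_n+z\sum_{k<n}(q_nr_k-r_nq_k)p_k(z),\quad 0\le n\le N,
\end{align}
so that $p_n(0)=r_n$ and, by~\eqref{eqnAdm}, $p_n$ is a polynomial of degree $n$. If the $n$th piece is the interval that starts at $\xi_n=\sum_{k<n}r_k^2$, then on its closure
\begin{align}\label{eqnKmp}
 K(z,\xi)=\sum_{k<n}p_k(0)p_k(z)+(\xi-\xi_n)\frac{p_n(z)}{p_n(0)}.
\end{align}

The next result is known \cite{KL,BSS,EK14}; its short proof is included for completeness.

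\begin{proposition}\label{propMP}
For a multi-peakon, the zeros of $W$ are real and simple, the polynomials $p_0,\ldots,p_{N-1}$ form an orthonormal basis of $L^2(\rho)$, and
\begin{align}
 E_\pm&=\sum_{\lambda\in\sigma}\frac1{\lambda^2}\frac{\E^{\pm\kappa_\lambda}}{|\lambda\dot W(\lambda)|},\label{eqnPars}\\
 \frac{\E^{x/2}\phi_+(z,x)}{W(z)}&=1+z\int\frac{K(\lambda,\E^x)}{\lambda-z}\,d\rho(\lambda),\quad z\notin\sigma.\label{eqnPsimp}
\end{align}
Conversely, any finite set $\sigma$ of nonzero reals and any reals $\kappa_\lambda$, $\lambda\in\sigma$, are the spectrum and the logarithmic coupling constants of a multi-peakon.
\end{proposition}

\begin{proof}
Let $p=(p_n)_{n<N}$ and $r=(r_n)_{n<N}$, and let $S$ be the real symmetric $N\times N$ matrix with entries $r_{\min(k,n)}q_{\max(k,n)}$. Then~\eqref{eqnRec} reads
\begin{align}\label{eqnS}
 W(z)&=1-z\sum_{k<N}q_kp_k(z), & (1-zS)p(z)&=W(z)r.
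\end{align}
If $W(\lambda)=0$, then $p(\lambda)\ne0$ is an eigenvector of $S$ with eigenvalue $1/\lambda$, so $\lambda$ is real. Beyond the last node, \eqref{eqnKmp} gives $c_\lambda=K(\lambda,\xi)=r\cdot p(\lambda)$. Hence $(1-z/\lambda)\,p(z)\cdot p(\lambda)=c_\lambda W(z)$, and letting $z\to\lambda$ yields
\begin{align}\label{eqnNorm}
 |p(\lambda)|^2=-\lambda c_\lambda\dot W(\lambda).
\end{align}
Thus $W$ has $N$ simple zeros and $\rho(\{\lambda\})=|p(\lambda)|^{-2}$. The normalized eigenvectors $p(\lambda)/|p(\lambda)|$ are the columns of an orthogonal matrix. Orthonormality of its rows means that $p_0,\ldots,p_{N-1}$ are orthonormal in $L^2(\rho)$. By~\eqref{eqnS}, we have $1/\lambda=\sum q_kp_k(\lambda)$ on $\sigma$, and so $E_-=\sum q_k^2=\int\lambda^{-2}d\rho$. The formula for $E_+$ follows by reflection, which preserves $W$ and inverts $c_\lambda$. Reflection also shows that $\phi_+(\,\cdot\,,x)$ is a polynomial of degree at most $N$. In view of~\eqref{eqnNorm}, the partial fraction expansion of $\E^{x/2}\phi_+(z,x)/(zW(z))$ then gives~\eqref{eqnPsimp}.

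For the converse, let $N$ be the number of points in $\sigma$, put $p_N(z)=W(z)=\prod_{\lambda\in\sigma}(1-z/\lambda)$ and define $\rho$ by~\eqref{eqnRho}. Let $p_0,\ldots,p_{N-1}$ be the orthonormal polynomials of $\rho$. Set $r_n=p_n(0)$ and $q_n=\int\lambda^{-1}p_n\,d\rho$, so that $(r_N,q_N)=(1,0)$. For $k<n\le N$ we have
\begin{align*}
 \int\frac{p_n-r_n}{\lambda}\,p_k\,d\rho=\int p_n\,\frac{p_k-r_k}{\lambda}\,d\rho+q_nr_k-r_nq_k=q_nr_k-r_nq_k.
\end{align*}
This proves~\eqref{eqnRec}, and~\eqref{eqnAdm} follows by comparing degrees. The list therefore encodes a multi-peakon with the same polynomials $p_n$. Its Wronskian is $W$ and its spectral measure has the masses $|p(\lambda)|^{-2}$. These are the masses of $\rho$, since the square matrix with entries $\rho(\{\lambda\})^{1/2}p_k(\lambda)$ is orthogonal.
\end{proof}

All we need to know about general pairs now follows by approximation.

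\begin{proposition}\label{propGen}
For every $(u,\mu)\in\De$, the zeros of $W$ are real and simple. If multi-peakons $(u_j,\mu_j)$ converge to $(u,\mu)$, then $\rho_j\to\rho$ vaguely. Two pairs in $\De$ with the same spectrum have the same Wronskian.
\end{proposition}

\begin{proof}
Such multi-peakons exist by Lemma~\ref{lemComp}, and $W_j\to W$ locally uniformly. By~\eqref{eqnPars}, we have
\begin{align}\label{eqnRes}
 \sum_{\lambda\in\sigma_j}\frac1{|\lambda^3\dot W_j(\lambda)|}\le E_j\le C.
\end{align}
By Hurwitz's theorem, each $\lambda\in\sigma$ is a limit of points $\lambda_j\in\sigma_j$. Hence $\lambda$ is real, and $\dot W(\lambda)\ne0$ by~\eqref{eqnRes}. For large $j$, the point $\lambda_j$ is then the only one of $\sigma_j$ near $\lambda$, and $\sigma_j$ avoids any given compact set disjoint from $\sigma$. Evaluating the solutions at an $x$ with $\phi_+(\lambda,x)\ne0$, we also get $c_{j,\lambda_j}\to c_\lambda$. Thus $\rho_j\to\rho$ vaguely.

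The bound~\eqref{eqnRes} allows us to pass to the limit in the partial fraction expansion of $1/(z^3W_j(z))$. With $T$ denoting the principal part at zero, this gives
\begin{align}\label{eqnPF}
 \frac1{z^3W(z)}=T(z)+\sum_{\lambda\in\sigma}\frac1{\lambda^3\dot W(\lambda)(z-\lambda)},\quad z\in\C\backslash\R,
\end{align}
with absolutely summable residues. The harmonic function $\ln|z^3W(z)|$ is therefore bounded below on the half-plane $\operatorname{Im}z\ge1$. By the Poisson representation, $\ln|W(y+\I)|$ is integrable with respect to $dy/(1+y^2)$. If a second pair has the same spectrum, then its Wronskian is $\E^{\alpha z+\beta z^2}W(z)$ with real $\alpha$, $\beta$ by Hadamard's theorem. Thus $\alpha y+\beta(y^2-1)$ is integrable with respect to $dy/(1+y^2)$, which forces $\alpha=\beta=0$.
\end{proof}

\section{The damping estimate}\label{secDamp}

Throughout this section, we fix $\xi>0$, $\varepsilon>0$ and a real $z$ with $0<|z|\le\varepsilon/3$. Let $\M$ be the set of non-negative measures $\rho$ on $\R\backslash(-\varepsilon,\varepsilon)$ that integrate $\E^{c|\lambda|}$ for some $c>0$. Our first step is to extend formulas~\eqref{eqnKmp} and~\eqref{eqnPsimp} to $\M$.

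Let $\rho\in\M$ have $N\le\infty$ points in its support. For integers $0\le k\le N$, denote by $\pi_k$ its monic orthogonal polynomial of degree $k$, and put
\begin{align*}
 l_k&=\frac{\pi_k(0)^2}{\|\pi_k\|^2}, & \xi_n&=\sum_{k<n}l_k,
\end{align*}
with the norm of $L^2(\rho)$. We claim that $\sum l_k=\infty$. If $N$ is finite, then $\|\pi_N\|=0$ and $\pi_N(0)\ne0$, so $l_N=\infty$. If $N$ is infinite and the sum were finite, then $g=\sum\pi_k(0)\pi_k/\|\pi_k\|^2$ would lie in $L^2(\rho)$, and all moments of $g\rho-\delta_0$ would vanish. The Fourier transform of this measure is analytic in a strip around $\R$ and so would vanish identically. This is impossible, because $\rho$ has no mass at zero.

Hence there is a unique index $n$ with $\xi_n\le\xi<\xi_{n+1}$, and we may define
\begin{align}
 K_\rho(\lambda)&=\sum_{k<n}\frac{\pi_k(0)\pi_k(\lambda)}{\|\pi_k\|^2}+(\xi-\xi_n)\frac{\pi_n(\lambda)}{\pi_n(0)}, &
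 \psi_\rho&=1+z\int\frac{K_\rho(\lambda)}{\lambda-z}\,d\rho(\lambda).
\end{align}
(A similar interpolation between reproducing kernels occurs in \cite[Lemma~1]{E19}.) Orthogonality gives
\begin{align}\label{eqnBessel}
 K_\rho(0)&=\xi, & \int K_\rho^2\,d\rho&=\xi_n+\frac{(\xi-\xi_n)^2}{l_n}\le\xi,
\end{align}
as well as $\int K_\rho h\,d\rho=h(0)$ for all polynomials $h$ of degree less than $n$. Choosing $h(\lambda)=(f(\lambda)-f(z))/(\lambda-z)$, we find that every polynomial $f$ of degree at most $n$ satisfies
\begin{align}\label{eqnRep}
 f(z)\psi_\rho=f(0)+z\int\frac{K_\rho(\lambda)f(\lambda)}{\lambda-z}\,d\rho(\lambda).
\end{align}
On the support of $\rho$ we have $|\lambda-z|\ge\frac23|\lambda|\ge2|z|$. Together with~\eqref{eqnBessel}, the choice $f=K_\rho$ therefore yields
\begin{align}\label{eqnProd}
 K_\rho(z)\psi_\rho=\xi+z\int\frac{K_\rho(\lambda)^2}{\lambda-z}\,d\rho(\lambda)\ge\frac\xi2.
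\end{align}
In particular, we can introduce the real number
\begin{align}
 \Theta(\rho)=\ln\frac{K_\rho(z)}{\psi_\rho}.
\end{align}
If $\rho\in\M$ is the spectral measure of a multi-peakon and $\xi=\E^x$, then~\eqref{eqnKmp} and Proposition~\ref{propMP} show that $K_\rho(z)=\E^{x/2}\phi_-(z,x)$ and $\psi_\rho=\E^{x/2}\phi_+(z,x)/W(z)$. Thus
\begin{align}\label{eqnThetamp}
 \frac{\phi_-(z,x)\phi_+(z,x)}{W(z)}&\ge\frac12, & \Theta(\rho)&=\ln\frac{W(z)\phi_-(z,x)}{\phi_+(z,x)}.
\end{align}

\begin{lemma}\label{lemMom}
Let $\rho_j$, $\rho\in\M$ be such that $\int f\,d\rho_j\to\int f\,d\rho$ for every continuous function $f$ of at most polynomial growth. Then $\Theta(\rho_j)\to\Theta(\rho)$.
\end{lemma}

\begin{proof}
Let $n$ be the index associated with $\rho$. The Gram matrix of $1,\ldots,\lambda^{n-1}$ in $L^2(\rho)$ is invertible and the moments converge. For $k\le n$, the polynomials $\pi_{j,k}$ therefore exist for large $j$ and converge to $\pi_k$. Since $\pi_k(0)$ and $\|\pi_k\|$ do not both vanish, $l_{j,k}\to l_k$ in $[0,\infty]$. Hence eventually $\xi<\xi_{j,n+1}$, and then
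\begin{align*}
 K_{\rho_j}=\sum_{k\le n}\frac{\min\bigl(l_{j,k},\max(\xi-\xi_{j,k},0)\bigr)}{\pi_{j,k}(0)}\,\pi_{j,k},
\end{align*}
where terms with $\pi_{j,k}(0)=0$ are omitted. If $\pi_k(0)\ne0$, then the $k$th term tends to the corresponding term of $K_\rho$. Otherwise, its coefficient has modulus at most $|\pi_{j,k}(0)|/\|\pi_{j,k}\|^2$, which tends to zero. So $K_{\rho_j}\to K_\rho$ coefficientwise, and $\psi_{\rho_j}\to\psi_\rho$ follows.
\end{proof}

We now come to the main estimate. Let us write $d\rho^\tau(\lambda)=\E^{-\tau|\lambda|}d\rho(\lambda)$.

\begin{proposition}\label{propDamp}
If $\rho\in\M$ has finite support, then
\begin{align}
 |\Theta(\rho^\tau)-\Theta(\rho)|\le3|z|\tau,\quad\tau\ge0.
\end{align}
\end{proposition}

\begin{proof}
The polynomials $\pi_k$ and the numbers $\xi_k$, $k\le N$, associated with $\rho^\tau$ are real analytic in $\tau\in\R$. Each difference $\xi_k-\xi$ thus vanishes either identically or on a discrete set. Outside a discrete set of values of $\tau$, the index $n$ is therefore locally constant, and $K=K_{\rho^\tau}$ and $\psi=\psi_{\rho^\tau}$ are differentiable in $\tau$. There the polynomial $\partial_\tau K$ has degree at most $n$, and it vanishes at zero because $K(0)=\xi$. We differentiate the identity in~\eqref{eqnProd} and apply~\eqref{eqnRep} with $f=\partial_\tau K$ to get
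\begin{align*}
 \psi\,\partial_\tau K(z)+K(z)\,\partial_\tau\psi=2\psi\,\partial_\tau K(z)-z\int\frac{|\lambda|K(\lambda)^2}{\lambda-z}\,d\rho^\tau(\lambda).
\end{align*}
This means that
\begin{align}\label{eqnDer}
 \partial_\tau\Theta(\rho^\tau)=\frac{z}{K(z)\psi}\int\frac{|\lambda|}{\lambda-z}\,K(\lambda)^2\,d\rho^\tau(\lambda).
\end{align}
By~\eqref{eqnBessel} and~\eqref{eqnProd}, the right-hand side has modulus at most $|z|\cdot\frac2\xi\cdot\frac32\cdot\xi=3|z|$. Since $\Theta(\rho^\tau)$ is continuous in $\tau$ by Lemma~\ref{lemMom}, the claim follows.
\end{proof}

\section{The inverse spectral problem}\label{secIP}

The following result is \cite[Theorem~3.1]{E17}. The statement there also assumes that $\sigma$ has a finite density, which our proof does not use.

\begin{theorem}\label{thmIP}
Let $\sigma$ be a discrete set of nonzero reals for which the limit
\begin{align}\label{eqnW}
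 W(z)=\lim_{R\to\infty}\prod_{\lambda\in\sigma,\,|\lambda|\le R}\biggl(1-\frac z\lambda\biggr)
\end{align}
exists locally uniformly on $\C$, and let $\kappa_\lambda$, $\lambda\in\sigma$, be real numbers with
\begin{align}\label{eqnCond}
 \sum_{\lambda\in\sigma}\frac1{\lambda^2}\frac{\E^{|\kappa_\lambda|}}{|\lambda\dot W(\lambda)|}<\infty.
\end{align}
Then exactly one pair $(u,\mu)\in\De$ has the spectrum $\sigma$ and the logarithmic coupling constants $\kappa_\lambda$.
\end{theorem}

\begin{proof}
{\em Uniqueness.} Let $(u,\mu)\in\De$ have the given data. By Proposition~\ref{propGen}, the data determine its Wronskian, which we denote by $W$ in this part of the proof, and hence its spectral measure $\rho$. Choose multi-peakons $(u_j,\mu_j)\rightharpoonup(u,\mu)$. Since $W_j\to W$ and $W_j(0)=1$, some interval $(-\varepsilon,\varepsilon)$ is disjoint from $\sigma$ and all $\sigma_j$. Fix a real $z$ with $0<|z|\le\varepsilon/3$, a point $x\in\R$ and $\tau>0$, and put $\xi=\E^x$.

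The measures $\rho_j$ converge vaguely to $\rho$, and $\int\lambda^{-2}d\rho_j=E_{j,-}$ is bounded. Hence $\rho_j^\tau$ and $\rho^\tau$ satisfy the assumptions of Lemma~\ref{lemMom}, so that $\Theta(\rho_j^\tau)\to\Theta(\rho^\tau)$. The inequality in~\eqref{eqnThetamp} persists in the limit, which shows that $\phi_\pm(z,x)\neq0$. Applying Proposition~\ref{propDamp} to $\rho_j$ and letting $j\to\infty$, we obtain from~\eqref{eqnThetamp} that
\begin{align}\label{eqnRecon}
 \biggl|\ln\frac{W(z)\phi_-(z,x)}{\phi_+(z,x)}-\Theta(\rho^\tau)\biggr|\le3|z|\tau.
\end{align}
Here $\Theta(\rho^\tau)$ depends only on $\rho$, $\tau$, $x$ and $z$. Letting $\tau\to0$, we conclude that two pairs with the given data have the same quotient $\phi_-(z,\cdot\,)/\phi_+(z,\cdot\,)$ for all small real $z\ne0$. The derivative of this quotient is $W(z)/\phi_+(z,\cdot\,)^2$, so they also share the positive solution $\phi_+(z,\cdot\,)$. Now insert $f=\phi_+(z,\cdot\,)$ and $h=g/f$ into~\eqref{eqnWeak}. It follows that
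\begin{align*}
 z\int_\R(ug+u'g')\,dx+z^2\int_\R g\,d\dip
\end{align*}
is the same for both pairs, for every compactly supported $g\in H^1(\R)$. Using two values of $z$, we see that they have the same $u$ and $\dip$, and thus the same $\mu$.

{\em Existence.} For a finite subset $\Lambda$ of $\sigma$, consider the remainder
\begin{align*}
 s(\Lambda)=\lim_{R\to\infty}\sum_{\nu\in\sigma\backslash\Lambda,\,|\nu|\le R}\frac1\nu=-\dot W(0)-\sum_{\nu\in\Lambda}\frac1\nu.
\end{align*}
The sets $\Lambda_j=\sigma\cap[-j,j]$, $j\in\N$, satisfy $s(\Lambda_j)\to0$. If $s(\Lambda_j)\ge0$, we adjoin to $\Lambda_j$ the remaining positive points of $\sigma$ in increasing order, for as long as the remainder exceeds $1/j$. This process stops, because $s(\sigma\cap[-j,k])\le s(\Lambda_k)$ for $k\ge j$. Each step lowers the remainder by less than $1/j$, so we end with a set $\sigma_j\subset[-j,\infty)$ such that $0\le s(\sigma_j)\le1/j$. If $s(\Lambda_j)<0$, we proceed symmetrically with the negative points. In both cases, $\sigma_j$ is the intersection of $\sigma$ with a bounded interval around zero, and
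\begin{align*}
 -\lambda\,s(\sigma_j)\le1,\quad\lambda\in\sigma_j.
\end{align*}

Put $W_j(z)=\prod_{\lambda\in\sigma_j}(1-z/\lambda)$. The adjoined points $\nu$ satisfy $\sum1/|\nu|\le|s(\Lambda_j)|$, so~\eqref{eqnW} implies that $W_j\to W$ locally uniformly. For $\lambda\in\sigma_j$ and $\nu\in\sigma\backslash\sigma_j$ we have $0<1-\lambda/\nu\le\E^{-\lambda/\nu}$, and therefore
\begin{align}\label{eqnTrunc}
 \frac{|\dot W(\lambda)|}{|\dot W_j(\lambda)|}=\lim_{R\to\infty}\prod_{\nu\in\sigma\backslash\sigma_j,\,|\nu|\le R}\biggl(1-\frac\lambda\nu\biggr)\le\E^{-\lambda s(\sigma_j)}\le\E,\quad\lambda\in\sigma_j.
\end{align}

By Proposition~\ref{propMP}, there is a multi-peakon $(u_j,\mu_j)$ with spectrum $\sigma_j$ and logarithmic coupling constants $\kappa_\lambda$, $\lambda\in\sigma_j$. Its Wronskian is $W_j$. According to~\eqref{eqnPars} and~\eqref{eqnTrunc}, both $E_{j,+}$ and $E_{j,-}$ are at most $\E$ times the sum in~\eqref{eqnCond}. Lemma~\ref{lemComp} provides a subsequence that converges to a pair $(u,\mu)\in\De$. By Theorem~\ref{thmJost}, this pair has the Wronskian $W$ and hence the spectrum $\sigma$. Finally, for $\lambda\in\sigma$ the relation $|\phi_{j,-}(\lambda,x)|=\E^{\kappa_\lambda}|\phi_{j,+}(\lambda,x)|$ holds as soon as $j\ge|\lambda|$. It passes to the limit, so the logarithmic coupling constants are the prescribed ones.
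\end{proof}

\begin{remark}\label{remNec}
As observed in \cite{E17}, the hypotheses of Theorem~\ref{thmIP} are also necessary. Indeed, for any pair in $\De$, the expansion~\eqref{eqnPF} shows that the Wronskian is of bounded type in the upper and the lower half-plane. By Krein's theorem, such an entire function belongs to the Cartwright class. By the Cartwright--Levinson theorem, a real function of this class with $W(0)=1$ is given by the product~\eqref{eqnW}, and $R^{-1}\#(\sigma\cap[-R,R])$ has a finite limit; see \cite[Lectures~16 and~17]{Le}. Condition~\eqref{eqnCond} follows from~\eqref{eqnPars} and Fatou's lemma, applied to approximating multi-peakons.
\end{remark}

\section{The conservative Camassa--Holm flow}\label{secFlow}

Take a pair in $\De$ with spectrum $\sigma$ and logarithmic coupling constants $\kappa_\lambda$. By Theorem~\ref{thmIP} and Remark~\ref{remNec}, for each $t\in\R$ exactly one pair $(u(\,\cdot\,,t),\mu(\,\cdot\,,t))$ in $\De$ has the spectrum $\sigma$ and the logarithmic coupling constants $\kappa_\lambda+t/(2\lambda)$. This is the flow introduced in \cite{E17}. When $\sigma$ is finite, it is known from \cite[Section~5]{EK14} that
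\begin{align}\label{eqn2CH}
 u_t+\Bigl(\frac{u^2}2+P\Bigr)_x&=0, & \mu_t+(u\mu)_x&=(u^3-2Pu)_x
\end{align}
in the sense of distributions on $\R^2$, where $P=\frac14\E^{-|\cdot|}\ast(u^2+\mu)$. Given this fact, we recover \cite[Theorem~4.3]{E17} by the same limiting argument as there.

\begin{corollary}
For all initial data in $\De$, the pair $(u,\mu)$ is a weak solution of~\eqref{eqn2CH}.
\end{corollary}

\begin{proof}
Take the sets $\sigma_j$ from the existence proof and the multi-peakon solutions $(u_j,\mu_j)$ with data $\kappa_\lambda+t/(2\lambda)$, $\lambda\in\sigma_j$. By~\eqref{eqnPars} and~\eqref{eqnTrunc}, the numbers $E_j$ are bounded uniformly in $j$ and locally uniformly in $t$. The same then holds for $u_j$, $P_j$ and $\mu_j(\R)$. For fixed $t$, uniqueness shows that the whole sequence converges to $(u(\,\cdot\,,t),\mu(\,\cdot\,,t))$, and thus $P_j\to P$ pointwise. Dominated convergence now allows us to pass to the limit in the weak form of~\eqref{eqn2CH}.
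\end{proof}

\appendix

\section{The first order system}\label{appSys}

For $f\in H^1_\loc(\R)$, let $f^\qd=f'-zu'f$ be the quasi-derivative used in \cite{E17}. Equation~\eqref{eqnWeak} states that, as distributions,
\begin{align*}
 (f^\qd)'=\Bigl(\frac14-zu\Bigr)f-zu'f'-z^2f\dip.
\end{align*}
For a solution, $f^\qd$ thus has a left-continuous representative of locally bounded variation. Substituting $f'=f^\qd+zu'f$ and $u'^2dx+d\dip=d\mu-u^2dx$, we see that $f$ is a solution if and only if $F=(f,f^\qd)^\top$ satisfies
\begin{align}\label{eqnSys}
 dF=AF\,dx+dQ\,F,
\end{align}
where
\begin{align*}
 A&=\begin{pmatrix}0&1\\ \frac14&0\end{pmatrix}, &
 dQ&=\begin{pmatrix}zu'&0\\ z^2u^2-zu&-zu'\end{pmatrix}dx-\begin{pmatrix}0&0\\ z^2&0\end{pmatrix}d\mu.
\end{align*}
The first row shows that every left-continuous solution of~\eqref{eqnSys} with locally bounded variation is of this form.

Both matrices have trace zero and first components are continuous. By the product rule, the Wronskian $fg^\qd-f^\qd g$ of two solutions is therefore constant; it equals $fg'-f'g$ almost everywhere. If it is zero, then a nontrivial linear combination $F$ of the two solution vectors vanishes at a chosen point, which we take not to be an atom of $\mu$. Iterating the integral form of~\eqref{eqnSys} shows that $F$ vanishes to the right of this point and, by reflection, also to the left. Hence two solutions are linearly dependent exactly when their Wronskian is zero.

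\end{document}
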